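\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newenvironment{stat}[1]{\par\bigskip\noindent\textbf{#1 .-}\itshape}{\par\bigskip}
\newcommand{\pf}{\noindent Proof .- }
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\title{Optimal energy decay for Maxwell's equations with Ohm's law\\ on partially cubic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract .-} For Maxwell's equations with Ohm's law on a partially cubic domain, we show that the energy of regular solutions is $O(t^{-4/3})$ for every Lipschitz conducting neighborhood of the lateral boundary. This exponent is optimal. No such neighborhood gives an exponent larger than $3/2$, and each number in $[4/3,3/2]$ is the exact exponent for one of them.

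\section{Introduction}

An electromagnetic wave in a cavity loses energy where it crosses a conducting material. We are interested in the speed of this loss when some rays never reach the conductor.

Consider a smooth, bounded, simply connected domain $\Omega\subset\R^3$ with connected boundary and outward normal $\nu$. The permittivity and the permeability are constant, and we choose units in which both equal one. The electric field $E$ and the magnetic field $H$ solve
\begin{equation}
\left\{\begin{array}{rl}
\partial_tE-\curl H+\sigma E=0 & \text{in }\Omega\times[0,+\infty),\\
\partial_tH+\curl E=0,\quad \dv H=0 & \text{in }\Omega\times[0,+\infty),\\
E\times\nu=0,\quad H\cdot\nu=0 & \text{on }\partial\Omega\times[0,+\infty),\\
(E,H)(\cdot,0)=(E_o,H_o) & \text{in }\Omega .
\end{array}\right.\tag{1.1}
\end{equation}
Throughout the paper, $\sigma\in L^\infty(\Omega)$ is bounded below by a positive constant on an open set $\omega$ and vanishes on $\omega_-=\Omega\setminus\overline\omega$. Both $\omega$ and $\omega_-$ are non-empty and Lipschitz, that is, locally the region above a Lipschitz graph. We denote by $\cE$ the energy of $(E,H)$ and by $\cE_1$ that of $\partial_t(E,H)$.

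Under the geometric control condition of \cite{BLR}, the energy decays exponentially once the stationary states are removed \cite{P1}. In a partially cubic domain this condition fails, because rays bounce between two parallel faces. For that geometry, recalled in Section 3, Phung \cite{P3} proved that
\begin{equation}
\cE(t)\le Ct^{-\gamma}\big(\cE(0)+\cE_1(0)\big)\tag{1.2}
\end{equation}
with an unspecified $\gamma>0$. Later, Nicaise and Schnaubelt \cite{NS} obtained $\gamma=1$ for a related problem, a cube in which the conductor contains a strip. Stability results for general coefficients, without explicit rate, are in \cite{NS}, \cite{W}.

More is known for the scalar damped wave equation. Partially rectangular and partially cubic domains are treated in \cite{BH}, \cite{P2}, \cite{N}. Observability of the Schr\"odinger equation gives $\gamma=1$ \cite{AL}. On the two-torus this was recently improved to $o(t^{-1})$ for every nonzero bounded damping \cite{De}. Sharp exponents have required more structure. For a constant damping on a strip, $\gamma=4/3$ by Nonnenmacher's appendix to \cite{AL} and by Stahn \cite{St}. For a damping which is invariant along the trapped rays and vanishes to order $\beta$, $\gamma=2(2+\beta)/(3+\beta)$ by Kleinhenz \cite{Kl} and Datchev and Kleinhenz \cite{DK}. Sun \cite{Su} showed by a normal form that a non-invariant damping can be replaced by its average along the rays; see also \cite{DKP}, \cite{AK}. That method needs several derivatives of the damping.

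In (1.1) the conductivity is discontinuous and is not invariant along the trapped rays. We prove that (1.2) nevertheless holds with $\gamma=4/3$ under the hypotheses of \cite{P3}, and that no larger exponent is valid in this generality. We also find the exact rate when the thickness of $\omega$ vanishes like a power.

The proof is a resolvent estimate. Its main ingredient is a new observation inequality (Proposition 5.1), which controls the trapped mode alone on $\omega$, although only the sum of all the modes is damped there. We separate the modes by means of the Schr\"odinger propagator over one round trip between the faces. This works except near the convex tips of $\omega$. The tips are sparse, and a barrier argument shows that they contribute little.

Section 2 collects general facts on (1.1). The results are stated in Section 3, and Section 4 reduces them to two scalar propositions. These are deduced in Section 5 from the observation inequality, which is established in Section 6. Two appendices contain a lemma of Fourier analysis and the barrier estimates.

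We write $X\lesssim Y$ for $X\le CY$ with $C$ independent of the frequency and of the functions involved, and $X\simeq Y$ when also $Y\lesssim X$. Norms without subscript are $L^2$ norms, and $\langle y\rangle=(1+|y|^2)^{1/2}$.

\section{Maxwell's equations with Ohm's law}

The material of this section is essentially known, see \cite{P1}, \cite{P3}, \cite{NS}, \cite{W}. Fields are complex valued. The results for real fields follow by taking real and imaginary parts.

\subsection{Well-posedness and invariant subspace}

As in \cite{P3}, we put
\begin{align*}
\mathcal V&=\{(E,H)\in L^2(\Omega)^6;\ \dv H=0,\ H\cdot\nu=0\},\\
\mathcal W&=\{(E,H)\in\mathcal V;\ \curl E,\ \curl H\in L^2(\Omega)^3,\ E\times\nu=0\},\\
\mathcal S_\sigma&=\{(E,H)\in L^2(\Omega)^6;\ E_{|\omega_-}\in\curl H^1(\omega_-)^3\}.
\end{align*}
The operator $\cM(E,H)=(\sigma E-\curl H,\curl E)$, with domain $\mathcal W$, is m-accretive in $\mathcal V$. For $\sigma=0$ it is skew-adjoint and we call it $\cM_0$. The solution of (1.1) is $U(t)=e^{-t\cM}(E_o,H_o)$, and
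\[
\cE(t)=\tfrac12\|U(t)\|^2,\qquad \cE_1(t)=\tfrac12\|\cM U(t)\|^2 .
\]
For $U=(E,H)\in\mathcal W$ and $\lambda\in\R$,
\begin{equation}
\operatorname{Re}\langle(i\lambda+\cM)U,U\rangle=\int_\Omega\sigma|E|^2 .\tag{2.1}
\end{equation}
By (2.1) and the topology of $\Omega$,
\[
\ker\cM=\ker\cM^*=\{(\nabla p,0);\ p\in H^1_0(\Omega),\ \nabla p=0\text{ in }\omega\}.
\]
These gradients are the extensions by zero of the curl free fields in $\omega_-$ with vanishing tangential trace. Such fields form the orthogonal complement of the closed space $\curl H^1(\omega_-)^3$ (see \cite[Section 2.3]{P3}). Hence $\mathcal X=\mathcal V\cap\mathcal S_\sigma$ equals $(\ker\cM)^\perp$ and is invariant. From now on $\cM$ acts in $\mathcal X$.

\subsection{Orthogonal decomposition}

Let $\Pi$ be the orthogonal projection of $L^2(\Omega)^3$ onto the divergence free fields. Its kernel is $\nabla H_0^1(\Omega)$, and it preserves the curl and the tangential trace. We use the following regularity result \cite{ABDG}. If an $L^2$ field has its curl and its divergence in $H^{m-1}(\Omega)$, $m\in\{1,2\}$, and if its tangential or its normal trace vanishes, then it belongs to $H^m(\Omega)^3$, with the corresponding estimate.

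For $(E,H)\in\mathcal X$ we have
\begin{equation}
\|E\|\lesssim\|\Pi E\|+\|E\|_{L^2(\omega)} .\tag{2.2}
\end{equation}
Indeed, write $E=\Pi E+\nabla p$ and extend $p\in H_0^1(\Omega)$ by zero. The Lipschitz set $\R^3\setminus\overline{\omega_-}$ has finitely many components, one of which contains $\R^3\setminus\overline\Omega$. Subtract from $p$ its mean on each of the others, and apply a Sobolev extension operator for this set. By the Poincar\'e inequality, this gives $\tilde p\in H^1_0(\Omega)$ with $\nabla\tilde p=\nabla p$ in $\omega$ and $\|\nabla\tilde p\|\lesssim\|\nabla p\|_{L^2(\omega)}$. Since $E\perp\nabla(p-\tilde p)$, we get $\|\nabla p\|\le\|\nabla\tilde p\|$, and (2.2) follows.

\subsection{Resolvent and asymptotic behavior}

\begin{stat}{Proposition 2.1}
For every $\lambda\in\R$, the operator $i\lambda+\cM$ has a bounded inverse in $\mathcal X$.
\end{stat}

\pf An imaginary point of the spectrum lies on the boundary of the spectrum, so it is an approximate eigenvalue. Suppose that $U_n=(E_n,H_n)\in\mathcal W\cap\mathcal X$ has norm one and that $(i\lambda+\cM)U_n\to0$. By (2.1), $E_n\to0$ in $L^2(\omega)$. The fields $\Pi E_n$ and $H_n$ are bounded in $H^1$. By compactness and (2.2), a subsequence of $U_n$ converges to some $U=(E,H)\in\mathcal X$ of norm one, with $(i\lambda+\cM)U=0$ and $E=0$ in $\omega$. For $\lambda=0$ this contradicts $\mathcal X=(\ker\cM)^\perp$. For $\lambda\ne0$ we have $\dv E=0$ and $(\Delta+\lambda^2)E=0$. Then $E$ is analytic, so $E=0$ and $H=0$, again a contradiction. \fin

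The theorem of Borichev and Tomilov \cite[Theorem 2.4]{BT} concerns bounded semigroups on a Hilbert space whose generator has no imaginary spectrum. It states that, for $\alpha>0$,
\begin{equation}
\|(i\lambda+\cM)^{-1}\|=O(|\lambda|^{\alpha})\ \text{ as }|\lambda|\to\infty
\quad\Longleftrightarrow\quad
\|e^{-t\cM}\cM^{-1}\|=O(t^{-1/\alpha})\ \text{ as }t\to\infty .\tag{2.3}
\end{equation}

\section{Geometric setting and main results}

The geometry is that of \cite{P3}, translated and dilated so that the two faces are at heights $0$ and $\pi$. Points are written $(x,z)$ with $x=(x_1,x_2)$. Let $D(r_1,r_2)=\{|x_1|<r_1,\ |x_2|<r_2\}$. Fix $m_1,m_2>0$ and put $D=D(m_1,m_2)$ and $I=(0,\pi)$. We assume that
\[
\partial\Omega=\Gamma_1\cup\Gamma_2\cup\Upsilon,\qquad \Gamma_1=\overline D\times\{\pi\},\qquad\Gamma_2=\overline D\times\{0\},
\]
where $\Upsilon\subset(\R^2\setminus D)\times\R$ is a surface bounded by $\partial\Gamma_1\cup\partial\Gamma_2$. Thus $\Omega\cap(D\times\R)=D\times I$. The conductor is $\omega=\Theta\cap\Omega$. Here $\Theta$ is an open neighborhood of $\Upsilon$ which does not meet $D(M_1,M_2)\times\overline I$, for some $0<M_j<m_j$. The assumptions made after (1.1) remain in force.

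\begin{stat}{Theorem 3.1}
There is $C>0$ such that all the solutions of (1.1) with $(E_o,H_o)\in\mathcal W\cap\mathcal S_\sigma$ satisfy
\[
\cE(t)\le\frac{C}{t^{4/3}}\,\cE_1(0)\qquad\forall t>0 .
\]
\end{stat}

To discuss optimality, let $\mathcal R(t)$ be the supremum of $\cE(t)/(\cE(0)+\cE_1(0))$ over the nonzero data in $\mathcal W\cap\mathcal S_\sigma$. For $x\in D$, let $b_\omega(x)=|\{z\in I;\ (x,z)\in\omega\}|$ be the thickness of the conductor. For $0\le\beta\le1$ we consider the following condition.

\begin{description}
\item[$(H_\beta)$] There is a Lipschitz domain $D_0\Subset D$ such that $b_\omega=0$ in $D_0$ and $b_\omega\simeq\dist(\cdot,D_0)^\beta$ in $D\setminus\overline{D_0}$.
\end{description}

\begin{stat}{Theorem 3.2}
(i) If $(H_\beta)$ holds, then $\mathcal R(t)\simeq t^{-2(2+\beta)/(3+\beta)}$ for $t\ge1$.

(ii) For every $\omega$ and every $\gamma>3/2$, there is $c>0$ such that $\mathcal R(t)\ge ct^{-\gamma}$ for $t\ge1$.

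(iii) For every $\Omega$ and every $\beta\in[0,1]$, there are arbitrarily thin neighborhoods $\Theta$ which satisfy $(H_\beta)$ and all the assumptions above.
\end{stat}

\noindent\textbf{Remark 3.3 .-} By (i) and (iii) with $\beta=0$, the exponent in Theorem 3.1 cannot be increased for any $\Omega$. As $\omega$ varies, the supremum of the exponents for which (1.2) holds describes exactly the interval $[4/3,3/2]$. A conductor ending in a vertical wall gives $t^{-4/3}$, a rounded end ($\beta=1/2$) gives $t^{-10/7}$, and a wedge gives $t^{-3/2}$.

\section{Proof of the main results}

Following \cite{P3}, we use a smooth function $\ell$ on $\R^3$, $0\le\ell\le1$, which vanishes near $\Upsilon$ and is such that $1-\ell$ has compact support in $\Theta$. We take $\ell$ independent of $z$ near $z=0$ and $z=\pi$. This is achieved by composing with a function of $z$ which is uniformly close to the identity and constant near these two values. Choose open rectangles $D'\Subset D''\Subset D$, with $D'$ so large that $\ell=0$ near $(\overline D\setminus D')\times\{0,\pi\}$. Let $\chi\in C_0^\infty(D'')$, $0\le\chi\le1$, be equal to one near $\overline{D'}$. Fix $R_0$ with $D\subset\{|x|<R_0\}$, and set
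\[
\cO=\big(\omega\cap(D\times I)\big)\cup\big((\R^2\setminus\overline{D''})\times I\big),\qquad b(x)=|\{z;\ (x,z)\in\cO\}| .
\]
The set $\cO$ satisfies the interior cone condition. The function $b$ vanishes on $D(M_1,M_2)$, has a positive lower bound outside $D'$, and equals $\pi$ for $|x|\ge R_0$. Under $(H_\beta)$, $b=0$ in $D_0$ and $b\simeq\min(1,\dist(\cdot,D_0))^\beta$ outside $\overline{D_0}$.

Given $\beta\in[0,1]$ and a large integer $k$, we put
\[
h=k^{-1/2},\qquad\delta=h^{2/(2+\beta)},\qquad\alpha=\frac{3+\beta}{2+\beta},
\]
so that $h\le\delta\le h^{2/3}$. We say that $\lambda>0$ is \emph{resonant} if
\begin{equation}
\lambda^2=k^2+\tau\quad\text{with}\quad|\tau|\le\delta h^{-2}.\tag{4.1}
\end{equation}
Note that $\delta h^{-2}\le\delta^{-2}$. Let $\T=\R/2\pi\Z$. We call $u\in H^2(\R^2\times\T)$ \emph{admissible} if it vanishes for $|x|\ge R_0$. We then write $u=\sum_nu_n(x)e^{inz}$ and
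\[
N(u)=\|u\|_{L^2(\cO)}+h^2\|(\Delta+\lambda^2)u\| .
\]

\begin{stat}{Proposition 4.1}
Either assume $(H_\beta)$, or let $\omega$ be arbitrary and $\beta=0$. Let $k$ be large, $\lambda$ resonant and $u$ admissible. If $-(\Delta+\tau)u_k=\sqrt b\,g_1+g_2$ with $g_1,g_2\in L^2(\R^2)$, then
\begin{equation}
\|u_k\|\lesssim h^{-1}\delta^{-1/2}\big(N(u)+h^2\|g_1\|\big)+\delta^{-1}\|g_2\|_{H^{-1}} .\tag{4.2}
\end{equation}
\end{stat}

\begin{stat}{Proposition 4.2}
Either assume $(H_\beta)$ and let $\epsilon=0$, or let $\omega$ be arbitrary, $\beta=1$ and $0<\epsilon<1$. For each large $k$ there are $0\le\tau\lesssim1$ and a real $\varphi\in H^2(\R^2)$ with $\|\varphi\|=1$, $\|\varphi\|_{H^1}\lesssim1$ and $\|\sqrt b\,\varphi\|\lesssim h\delta^{1/2}$, such that for $\lambda^2=k^2+\tau$ and all admissible $u$,
\begin{equation}
\Big|\int\varphi\,(\Delta+\tau)u_k\,dx\Big|\lesssim h^{-1-\epsilon}\delta^{1/2}N(u).\tag{4.3}
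\end{equation}
\end{stat}

Both propositions are proved in Section 5. We first show how they imply the theorems.

\subsection{Reduction to a scalar equation}

For $w\in H^2(\R^n)$ with compact support and $\tau\in\R$, the Rellich identity reads
\begin{equation}
\|\nabla w\|^2=-\operatorname{Re}\int(\Delta+\tau)w\ \overline{\big(X\cdot\nabla w+\tfrac n2w\big)}\,dX .\tag{4.4}
\end{equation}
If the support lies in a fixed ball, then (4.4), the Poincar\'e inequality and the bound $|\tau|\|w\|^2\le\|\nabla w\|^2+\|(\Delta+\tau)w\|\|w\|$ give
\begin{equation}
(1+|\tau|)^{1/2}\|w\|\lesssim\|(\Delta+\tau)w\| .\tag{4.5}
\end{equation}
The horizontal multiplier $x\cdot\nabla_xw+w$ gives in the same way
\begin{equation}
\|w\|+\|\nabla_xw\|\lesssim\|(\Delta+\lambda^2)w\| .\tag{4.6}
\end{equation}
This holds for admissible $w$. It also holds for $w\in H^2(\Omega)$ vanishing near $\Upsilon$ and satisfying the Dirichlet or the Neumann condition on $\Gamma_1\cup\Gamma_2$, because $x\cdot\nabla_x$ is tangent to these faces.

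Let $\lambda$ be large and let $k$ be a nearest integer, so that $\lambda\simeq h^{-2}$ and $\lambda/\delta\simeq\lambda^\alpha$. Let $(i\lambda+\cM)U=Y$ with $U=(E,H)$, and put $\cD=\|E\|_{L^2(\omega)}+\|Y\|$. By (2.1),
\begin{equation}
\cD^2\lesssim\|Y\|\|U\|+\|Y\|^2 .\tag{4.7}
\end{equation}
To regularize the source, let $(\tilde E,\tilde H)=(i\lambda+1+\cM_0)^{-1}Y$. This field has norm at most $\|Y\|$, and $\|\curl\tilde H\|\lesssim\lambda\|Y\|$. The difference $(E',H')=U-(\tilde E,\tilde H)$ solves
\[
i\lambda E'-\curl H'=\tilde E-\sigma E,\qquad i\lambda H'+\curl E'=\tilde H .
\]
Set $A=\Pi E'$, and define $q\in H^1_0(\Omega)$ by $\nabla q=i(1-\Pi)(\sigma E)$. The first equation gives $\|E'-A\|\lesssim\cD/\lambda$. The second gives $\curl A\in H^1$, hence $A\in H^2$. Eliminating $H'$, we obtain, with $f=\curl\tilde H+i\lambda\Pi\tilde E$,
\begin{equation}
\begin{gathered}
-(\Delta+\lambda^2)A=f-i\lambda\sigma E+\lambda\nabla q,\qquad\dv A=0,\qquad A\times\nu=0,\\
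\|f\|\lesssim\lambda\|Y\|,\qquad\|\nabla q\|+\|A\|_{L^2(\omega)}\lesssim\cD .
\end{gathered}\tag{4.8}
\end{equation}
Multiplication by $\overline A$ shows that $\|\curl A\|\lesssim\lambda\|A\|+\cD$. Therefore
\begin{equation}
\|U\|\lesssim\|A\|+\cD .\tag{4.9}
\end{equation}

The rest of this subsection uses only (4.8). On $\Gamma_1\cup\Gamma_2$ we have $A_1=A_2=\partial_zA_3=0$. Take $\ell_1\in C_0^\infty(\Theta\setminus\Upsilon)$ real and equal to one on the support of $\nabla\ell$. Multiplying the equation of $A_j$ by $\ell_1^2\overline{A_j}$ gives $\|\ell_1\nabla A_j\|\lesssim\lambda\cD$. So $\|[\Delta,\ell]A\|\lesssim\lambda\cD$, and by (4.6),
\begin{equation}
\|\ell A\|+\|\nabla_x(\ell A)\|+\|(\Delta+\lambda^2)(\ell A)\|\lesssim\lambda\cD .\tag{4.10}
\end{equation}
Since $\chi$ depends only on $x$, also $\|[\Delta,\chi](\ell A)\|\lesssim\lambda\cD$. The field $(1-\chi)\ell A$ has compact support in $\Omega$, so by (4.5) its norm is $\lesssim\cD$. Let $u^j$ be the extension of $\chi\ell A_j$ to $\R^2\times\T$ which is odd in $z$ for $j=1,2$ and even for $j=3$. These functions are admissible, and
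\begin{equation}
N(u^j)\lesssim\cD,\qquad\|A\|\lesssim\cD+\sum_j\|u^j\| .\tag{4.11}
\end{equation}

From $\dv(\ell A)=\nabla\ell\cdot A$ and (4.10) we get $\|\partial_zu^3\|\lesssim\lambda\cD$, whence
\begin{equation}
\|u^3_k\|\lesssim\cD .\tag{4.12}
\end{equation}
For $j=1,2$, we have $-(\Delta+\lambda^2)u^j=\chi(f_j+\lambda\partial_jq)+G$ in $D\times I$, where
\[
G=-\chi(1-\ell)(f_j+\lambda\partial_jq)-i\lambda\chi\ell\sigma E_j-\chi[\Delta,\ell]A_j-[\Delta,\chi](\ell A_j).
\]
Here $\|G\|\lesssim\lambda\cD$, and $G$ vanishes outside $\omega\cup((D\setminus D')\times I)$. Extend all these functions oddly in $z$. By the Cauchy-Schwarz inequality in $z$, $G_k=\sqrt b\,g_1$ with $\|g_1\|\lesssim\lambda\cD$. Since $q$ vanishes on the faces, $\|q_k\|_{L^2(D)}\lesssim\|\partial_zq\|/k$. Consequently
\begin{equation}
\begin{gathered}
-(\Delta+\lambda^2-k^2)u^j_k=\sqrt b\,g_1+(\chi f_j)_k+\lambda\chi\partial_jq_k,\\
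\|g_1\|\lesssim\lambda\cD,\qquad\|\lambda\chi\partial_jq_k\|_{H^{-1}}\lesssim\cD .
\end{gathered}\tag{4.13}
\end{equation}

\subsection{The upper bounds}

Let $\beta$ be as in Proposition 4.1. We separate variables as in \cite{BH}. By (4.5), the modes $u^j_n$ with $|\lambda^2-n^2|>\delta h^{-2}$ have total norm
\[
\lesssim h\delta^{-1/2}\lambda\cD\simeq\lambda^{\alpha/2}\cD .
\]
Since $|\lambda^2-n^2|\ge\lambda/2$ for $|n|\ne k$, this covers all the modes, except $n=\pm k$ when $\lambda$ is resonant. In that case $\|u^j_{-k}\|=\|u^j_k\|$, and we use (4.12) for $j=3$, and (4.2) with (4.13) for $j=1,2$. As $\delta^{-1}\lesssim\lambda^{\alpha/2}$, the estimates (4.9) and (4.11) yield
\[
\|U\|\lesssim\lambda^{\alpha/2}\cD+\lambda^{\alpha}\|Y\| .
\]
With (4.7), this gives $\|U\|\lesssim\lambda^\alpha\|Y\|$. Negative $\lambda$ follow by conjugation. By Proposition 2.1 and (2.3),
\[
\cE(t)\lesssim t^{-2/\alpha}\cE_1(0).
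\]
This is Theorem 3.1, where $\alpha=3/2$, and the upper bound in Theorem 3.2 (i).

\subsection{The lower bounds}

Let $\beta,\epsilon,\tau,\varphi$ be as in Proposition 4.2, and $\lambda^2=k^2+\tau$. Put
\[
\theta=x_2\chi\varphi,\qquad F=(\partial_2\theta,-\partial_1\theta,0)\sin kz,\qquad Y=(F,0).
\]
Since $\dv F=0$, we have $Y\in\mathcal X$, and $\|Y\|\lesssim1$. Let $U=(E,H)=(i\lambda+\cM)^{-1}Y$. No regularization is needed here, because $A=\Pi E$ satisfies (4.8) with $f=i\lambda F$. Thus (4.11) and (4.13) hold, and
\[
\int\varphi\,(\chi f_1)_k\,dx=\frac\lambda2\int\chi\varphi\,\partial_2(x_2\chi\varphi)\,dx=\frac\lambda4\|\chi\varphi\|^2 .
\]
Moreover $\|\chi\varphi\|\to1$, since $\|\sqrt b\,\varphi\|\to0$. We integrate (4.13), for $j=1$, against $\varphi$ and use (4.3). The result is
\[
\lambda\lesssim\big(h^{-1-\epsilon}\delta^{1/2}+h\delta^{1/2}\lambda+1\big)\cD\lesssim h^{-1-\epsilon}\delta^{1/2}\cD .
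\]
Hence $\cD^2\gtrsim k^{\alpha-\epsilon}$, and $\|U\|\gtrsim k^{\alpha-\epsilon}$ by (4.7).

The datum $U_o=U/\|U\|$ satisfies $\|(i\lambda+\cM)U_o\|\le Ck^{\epsilon-\alpha}$. So $\|\cM U_o\|\lesssim k$, and Duhamel's formula gives
\[
\|e^{-t\cM}U_o\|\ge1-Ctk^{\epsilon-\alpha}.
\]
Given $t\ge1$, choose a large $k\simeq t^{1/(\alpha-\epsilon)}$ for which the right side is at least $1/2$. Then $\mathcal R(t)\gtrsim t^{-2/(\alpha-\epsilon)}$. This completes the proof of (i) and (ii) in Theorem 3.2.

\subsection{Examples}

Let $r_o>0$ be small, $M_j=m_j-3r_o$ and $p(x)=\max(|x_1|-M_1,|x_2|-M_2)$. Define
\[
\Theta=\big\{(x,z);\ p(x)>0,\ \dist((x,z),\partial\Omega)<r_o\min(1,p(x)/r_o)^\beta\big\}.
\]
This is a neighborhood of $\Upsilon$ which lies within distance $4r_o$ of $\Upsilon$. In the region $p>r_o$, the set $\omega$ is a smooth collar of $\partial\Omega$. In the region $p<2r_o$, it is the union of
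\[
\{0<z<r_o,\ p(x)>r_o(z/r_o)^{1/\beta}\}
\]
and of its mirror image in $z=\pi/2$, the power being read as zero if $\beta=0$. Since $\beta\le1$, this power is a $C^1$ function on $[0,r_o]$, and both $\omega$ and $\omega_-$ are Lipschitz. They are also connected. Finally $b_\omega=2r_o(p/r_o)^\beta$ for $0<p<r_o$, and $b_\omega\ge2r_o$ for $p\ge r_o$. So $(H_\beta)$ holds with $D_0=D(M_1,M_2)$, which proves Theorem 3.2 (iii).

\section{Proof of Propositions 4.1 and 4.2}

Both proofs rest on the following observation inequality, written in dual form. It does not use $(H_\beta)$.

\begin{stat}{Proposition 5.1}
Let $k$ be large, $|\lambda^2-k^2|\le h^{-4/3}$, and let $u$ be admissible. If $\psi\in H^2(\R^2)$ solves $(-\Delta+\vartheta h^{-2}b)\psi=f$ with $\vartheta\in\{1,1+i\}$, then
\begin{equation}
\int b\,|u_k\psi|\,dx\lesssim N(u)\Big(\|\sqrt b\,\psi\|+h^{3/2}\big(\|\psi\|_{H^1}+\|f\|\big)\Big).\tag{5.1}
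\end{equation}
Moreover, for each fixed $\epsilon>0$ and all $\psi\in L^2(\R^2)$,
\begin{equation}
\int b\,|u_k\psi|\,dx\lesssim N(u)\big(\|\sqrt b\,\psi\|+h^{-\epsilon}\|b\psi\|\big).\tag{5.2}
\end{equation}
\end{stat}

It applies to every resonant $\lambda$. Its proof occupies Section 6.

\subsection{Charts and comparison}

A \emph{chart} consists of a rotation of the $x$-plane, a number $\kappa\ne0$, a disc $\cB$, an interval $J$ with $|J|\le1$, and a $\Lambda$-Lipschitz function $g$ on $\R^2$, $\Lambda\ge1$, with the following property. In the rotated coordinates, and with $\zeta=z-\kappa x_1$,
\begin{equation}
\{x\in3\cB,\ \zeta\in J,\ x_1>g(x_2,\zeta)\}\subset\cO .\tag{5.3}
\end{equation}
We set $\Sigma=\{x\in\cB,\ \zeta\in J,\ x_1\ge g(x_2,\zeta)\}$ and $e_1=(1,0)$.

Finitely many such sets $\Sigma$ cover $\cO\cap\{|x|\le R_0+1\}$. Indeed, there are finitely many open circular cones $\mathcal C$ and a radius $r_1$ such that each point $P\in\cO$ satisfies $P+(\mathcal C\cap B(0,r_1))\subset\cO$ for one of them. After shrinking $\mathcal C$ and rotating, its axis is $(1,0,\kappa)$ with $\kappa\ne0$. In the coordinates $(x,\zeta)$ this is the $x_1$-axis. Cover the points attached to $\mathcal C$ by cylinders $\cB\times J$ such that $3\cB\times J$ has diameter less than $r_1$. The union of the cones $P+\mathcal C$ over the points lying in one cylinder is a Lipschitz epigraph $\{x_1>g\}$, and it satisfies (5.3).

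For $0<\theta<|J|$, let
\[
K_\theta=\big\{x\in\R^2;\ |\{\zeta\in J;\ x_1>g(x_2,\zeta)\}|>\theta\big\}.
\]
This open set is neither empty nor the whole plane, and it is stable under addition of the cone $\{x_1\ge\Lambda|x_2|\}$. It is therefore the epigraph of a $\Lambda$-Lipschitz function of $x_2$. By (5.3), $b>\theta$ on $K_\theta\cap3\cB$.

We shall use the following comparison. Let $\psi$ and $f$ be as in (5.1), and suppose that $h^{-2}b\ge\delta_1^{-2}$ on $K\cap3\cB$, where $K$ is an epigraph and $\cB$ a fixed disc. Then there is $\Psi\in H^2(\R^2)$ such that
\begin{equation}
|\psi|\le\Psi\text{ on }2\cB,\qquad(-\Delta+1+\delta_1^{-2}1_K)\Psi=f_1\ge0,\qquad\|f_1\|\lesssim\|\psi\|_{H^1}+\|f\| .\tag{5.4}
\end{equation}
To see this, take $\chi_1\in C_0^\infty(3\cB)$ equal to one on $2\cB$, and put $f_1=|(-\Delta+1+\vartheta h^{-2}b)(\chi_1\psi)|$. Kato's inequality \cite{Ka}, $\Delta|w|\ge\operatorname{Re}(\overline{\operatorname{sgn}w}\,\Delta w)$, gives $(-\Delta+1+\delta_1^{-2}1_K)|\chi_1\psi|\le f_1$. The weak maximum principle then yields (5.4).

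Finally, let $Q$ be a square or a cube of side $t$, and let $Q'\subset Q$ be a ball of radius comparable to $t$. Approximation by affine functions gives
\begin{equation}
t\|\nabla\psi\|_{L^2(Q)}\lesssim\|\psi\|_{L^2(Q')}+t^2\|\nabla^2\psi\|_{L^2(Q)} .\tag{5.5}
\end{equation}
For a square, the right side also bounds $t\|\psi\|_{L^\infty(Q)}$.

\subsection{The averaged equation}

In this subsection $\beta$ is as in Proposition 4.1, $h$ is small and $|\tau|\le\delta h^{-2}$. We study solutions $\psi\in H^2(\R^2)$ of
\begin{equation}
(-\Delta-\tau+\vartheta h^{-2}b)\psi=f,\qquad\vartheta\in\{1,1+i\},\tag{5.6}
\end{equation}
and we put $a=\|\sqrt b\,\psi\|$ and $a_1=\|\sqrt b\,\nabla\psi\|$. Recall that $\delta^{\beta/2}=h/\delta$.

\begin{stat}{Lemma 5.2}
We have
\begin{equation}
\|b\psi\|\lesssim\delta^{\beta/2}a+h^2\|f\|,\qquad a_1\lesssim\delta^{-1}a+h\|f\|+h|\tau|\|\psi\| .\tag{5.7}
\end{equation}
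\end{stat}

\pf By (5.6), the first inequality implies
\[
h\|\nabla^2\psi\|=h\|\Delta\psi\|\lesssim\delta^{-1}a+h\|f\|+h|\tau|\|\psi\| .
\]
So it suffices to prove the first inequality together with
\begin{equation}
a_1\lesssim\delta^{-1}a+h\|f\|+h\|\nabla^2\psi\| .\tag{5.8}
\end{equation}

Let $\beta=0$, so that $\delta=h$. The first inequality is trivial. Divide $\R^3$ into cubes of side $h$. If a cube meets $\cO$, then its triple contains a ball of radius $ch$ lying in $\cO$. Applying (5.5) to $\psi$, seen as a function of $(x,z)$, and summing, we get (5.8).

Let $\beta>0$. Put $d=\dist(\cdot,D_0)$ and $\varpi=(\min(d,1)^{\beta/2}-\delta^{\beta/2})_+$. Then
\[
\varpi^2\lesssim b\lesssim\varpi^2+\delta^\beta,\qquad|\nabla\varpi|^2\lesssim\delta^{-2}b .
\]
Multiply (5.6) by $\varpi^2\overline\psi$ and take the real part. Since $|\tau|\le\delta^{-2}$,
\[
\int\varpi^2|\nabla\psi|^2+h^{-2}\int b\varpi^2|\psi|^2\lesssim\delta^{-2}a^2+\|f\|\|b\psi\| .
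\]
Thus $\|b\psi\|^2\lesssim\delta^\beta a^2+h^2\|f\|\|b\psi\|$, which gives the first inequality. It follows in turn that $\|\varpi\nabla\psi\|\lesssim\delta^{-1}a+h\|f\|$. This controls the part of $a_1$ where $d\ge2\delta$, since $b\lesssim\varpi^2$ there. Each point with $0<d<2\delta$ is within $C\delta$ of a disc of radius $\delta$ on which $b\gtrsim\delta^\beta$. So (5.5) gives
\[
\delta^\beta\int_{0<d<2\delta}|\nabla\psi|^2\lesssim\delta^{-2}a^2+h^2\|\nabla^2\psi\|^2,
\]
and (5.8) follows. \fin

\begin{stat}{Lemma 5.3}
For $\vartheta=1+i$ and $f\in L^2(\R^2)$, equation (5.6) has a unique solution in $H^2(\R^2)$, and
\begin{equation}
\|\psi\|_{H^1}\lesssim\delta^{-1}\|f\|,\qquad a\lesssim h\delta^{-1/2}\|f\|,\qquad|\tau|\|\psi\|\lesssim(\delta^{-1}+|\tau|)\|f\| .\tag{5.9}
\end{equation}
\end{stat}

\pf Put $T=1+|\tau|$ and $Z^2=\|\nabla\psi\|^2+T\|\psi\|^2$. Multiplying (5.6) by $\overline\psi$ and taking imaginary and real parts, we find
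\[
h^{-2}a^2\le\|f\|\|\psi\|,\qquad|\tau|\|\psi\|^2\le\|\nabla\psi\|^2+2\|f\|\|\psi\| .
\]
Apply (4.4) and the Poincar\'e inequality to $\chi_1\psi$, where $\chi_1\in C_0^\infty(\R^2)$ equals one for $|x|\le R_0$. Since $b=\pi$ wherever $\chi_1\ne1$, we obtain
\[
Z^2\lesssim\|f\|Z+h^{-2}a(a+a_1)+a_1^2 .
\]
By (5.7), $a_1\lesssim\delta^{-1}a+h\|f\|+h|\tau|^{1/2}Z$, and $h^2|\tau|\le\delta$ is small. After absorbing the terms in $Z$,
\[
Z^2\lesssim\|f\|^2+(\delta^{-1}+|\tau|)h^{-2}a^2\le\|f\|^2+(\delta^{-1}+|\tau|)T^{-1/2}\|f\|Z .
\]
Hence $Z\lesssim(\delta^{-1}+|\tau|)T^{-1/2}\|f\|\lesssim\delta^{-1}\|f\|$, which gives (5.9). In particular the operator in (5.6) is injective. As $b-\pi$ has compact support, it is a compact perturbation of the isomorphism $-\Delta-\tau+(1+i)\pi h^{-2}$ from $H^2$ onto $L^2$. So it is bijective. \fin

\subsection{Proof of Proposition 4.1}

Let $\psi$ be given by Lemma 5.3 with $f=\overline{u_k}$. Then
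\[
\|u_k\|^2=\int\psi\,(\sqrt b\,g_1+g_2)\,dx+(1+i)h^{-2}\int b\,u_k\psi\,dx .
\]
By (5.9), the first integral is $\lesssim(h\delta^{-1/2}\|g_1\|+\delta^{-1}\|g_2\|_{H^{-1}})\|u_k\|$. For the second one we have
\[
\int b\,|u_k\psi|\,dx\lesssim h\delta^{-1/2}N(u)\|u_k\| .
\]
If $\beta=0$, this follows from (5.9) and from (5.1) with right-hand side $f+\tau\psi$, since $\delta=h$ and $|\tau|\le1/h$. If $\beta>0$, it follows from (5.7), (5.9) and (5.2) with $\epsilon=\beta/(2+\beta)$, for which $h^\epsilon=\delta^{\beta/2}$. This proves (4.2).

\subsection{Proof of Proposition 4.2}

Let $\tau$ be the bottom of the spectrum of $-\Delta+h^{-2}b$ in $L^2(\R^2)$. Since $b$ vanishes on a rectangle, $0\le\tau\lesssim1$. The essential spectrum starts at $\pi h^{-2}$, so $\tau$ is an eigenvalue. Let $\varphi$ be a real normalized eigenfunction. Then $\|\varphi\|_{H^1}\lesssim1$.

We claim that $P=\{x;\ b(x)>0,\ |x|\le R_0+1\}$ is covered by finitely many sets $\cB\cap(K-C\delta e_1)$, in rotated coordinates, with the following properties. The discs $\cB$ do not depend on $h$, the sets $K$ are uniformly Lipschitz epigraphs, and $h^{-2}b\gtrsim\delta^{-2}$ on $K\cap3\cB$.

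Under $(H_\beta)$, near $\partial D_0$ we translate by $\delta e_1$ the epigraphs which describe $\R^2\setminus\overline{D_0}$. Away from $\overline{D_0}$ we take a half-plane containing $3\cB$. For arbitrary $\omega$ and $\beta=1$, we use the charts and $K=K_\delta$. Indeed $h^{-2}\delta=\delta^{-2}$, and $(x,\zeta)\in\Sigma$ implies $x+2\Lambda\delta e_1\in K_\delta$ because $g$ is Lipschitz in $\zeta$. This proves the claim.

Let $P_\delta$ be the $\delta$-neighborhood of $P$. By the claim, (5.4) and (B1) of Appendix B, $\int_{P_\delta}\varphi^2\lesssim\delta^3$. Multiply the eigenvalue equation by $\varpi^2\varphi$, where now $\varpi=(1-\dist(\cdot,\{b>0\})/\delta)_+$. We get
\[
h^{-2}\int b\varphi^2\le\int(|\nabla\varpi|^2+\tau\varpi^2)\varphi^2\le(\delta^{-2}+\tau)\int_{P_\delta}\varphi^2+\tau\int b\varphi^2 .
\]
Hence $\|\sqrt b\,\varphi\|\lesssim h\delta^{1/2}$.

The integral in (4.3) equals $h^{-2}\int b\varphi u_k$, and we estimate it by Proposition 5.1. Under $(H_0)$ we use (5.1) with $\vartheta=1$ and $f=\tau\varphi$. Under $(H_\beta)$ with $\beta>0$, we use (5.2) with exponent $\beta/(2+\beta)$, together with (5.7) for $f=0$. For arbitrary $\omega$ we use (5.2) and $\|b\varphi\|\lesssim\|\sqrt b\,\varphi\|$. In each case we obtain (4.3).

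\section{Proof of Proposition 5.1}

Put $v=u_k$ and $\mu=h^2(\lambda^2-k^2)$, so that $|\mu|\le h^{2/3}$. Since $\int b|v\psi|\,dx=\int_{\cO}|v\psi|$, it is enough to estimate $\int_\Sigma|v\psi|\,dxd\zeta$ in one chart.

Let $\gamma_0\in(1/2,1)$ be the exponent of Lemma B. Fix an integer $B$ with $B(2\gamma_0-1)\ge370$. When proving (5.2), we also require $B\ge2/\epsilon$. Let $R$ be the largest power of two such that $R^{4B}\le1/h$. Fix $\eta\in C_0^\infty(\{|\xi|<1\})$ with $0\le\eta\le1$ and $\eta=1$ for $|\xi|\le1/2$.

\subsection{Tips}

Let $G$ be a $\Lambda$-Lipschitz function on $\R$ and let $r\ge2$. We say that $t$ is an \emph{$r$-tip} of $G$ if
\begin{equation}
\frac{G(t+a_+)-G(t)}{a_+}-\frac{G(t)-G(t-a_-)}{a_-}\ge r^{-6}\qquad\forall a_+,a_-\in[r^{14},r^B].\tag{6.1}
\end{equation}
Suppose that $t_1<\dots<t_n$ are $r$-tips in an interval of length $r^B$, with gaps at least $r^{14}$. The slopes of the successive chords lie in $[-\Lambda,\Lambda]$ and increase by at least $r^{-6}$ at each step. So $n\le2\Lambda r^6+2$. Taking a maximal family, we see that
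\begin{equation}
\text{the $r$-tips in any interval of length $r^B$ have measure}\ \lesssim r^{20}.\tag{6.2}
\end{equation}

Let $g_\zeta(t)=h^{-1}g(ht,\zeta)$. Let $\rho(x_2,\zeta)$ be the largest power of two $r\in[2,R]$ for which $x_2/h$ is an $r$-tip of $g_\zeta$, and let $\rho=1$ if there is none. Condition (6.1) is closed, so $\rho$ is measurable. Set
\[
\tilde b(x)=\int1_\Sigma(x,\zeta)\,\rho(x_2,\zeta)^8\,d\zeta .
\]
We shall prove that
\begin{equation}
\int_\Sigma|v\psi|\lesssim N(u)\big(\|\sqrt b\,\psi\|+\|\tilde b\psi\|\big).\tag{6.3}
\end{equation}
Since $\tilde b\le R^8b\le h^{-2/B}b$ almost everywhere, this implies (5.2). Then (5.1) will follow from an estimate of $\|\tilde b\psi\|$.

\subsection{The equation on an oblique slice}

In this subsection and the next we use the variable $y=x/h$ and write $D_y=-i\nabla_y$. All the $L^2$ norms, including those in $N=N(u)$, are taken with respect to $dy$. This multiplies them by a common factor. Define
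\[
w(y,\zeta)=\big(e^{-ikz}u\big)(hy,\zeta+\kappa hy_1),\qquad\cU=e^{i\pi(\mu-|D_y|^2)},
\]
and let $w^\flat=\eta(4D_y)w$ and $v^\flat=\eta(4D_y)v$.

\begin{stat}{Lemma 6.1}
With norms in $L^2(\R^2\times\T)$,
\[
h^2\|w\|+\|\langle D_y\rangle^{-2}(1-\cU)w\|+\|w^\flat-v^\flat\|+\|v-v^\flat\|+\|\partial_{y_1}^4v^\flat\|\lesssim N .
\]
\end{stat}

\pf A component $e^{i\xi'\cdot y}e^{i(k+j)z}$ of $u$ becomes the component $e^{i\xi\cdot y}e^{ij\zeta}$ of $w$, with $\xi=\xi'+\kappa hje_1$. On it, $-h^2(\Delta+\lambda^2)$ acts as multiplication by
\[
p=|\xi'|^2+2j+h^2j^2-\mu .
\]
Put $m=|p|+h|\xi'|+h^2$. By (4.6), $\|m\widehat u\|\lesssim N$. So it suffices to bound the symbol of each term by $Cm$. This is clear for the first term. Observe that
\[
\big|1-e^{i\pi(\mu-|\xi|^2)}\big|\le\pi\min\big(1,\big||\xi|^2+2j-\mu\big|\big).
\]

Let $j=0$, so that $p=|\xi|^2-\mu$. The third symbol vanishes and the second one is $\lesssim|p|$. The fourth one is $\lesssim|p|$ because it is supported in $|\xi|\ge1/8$. The fifth one is at most $|\xi|^4\eta(4\xi)$. This is $\lesssim|p|$ if $|\xi|^2\ge2|\mu|$, and it is $\lesssim|\mu|^{3/2}|\xi|\le h|\xi|$ otherwise.

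Let $j\ne0$. Only the second and third symbols are present, the third being $\eta(4\xi)$. Put $c=\frac14\min(|\kappa|,|\kappa|^{-1})$. Both bounds are obvious unless
\[
|p|\le1/4,\qquad h|\xi'|\le c,\qquad h|\xi|\le c .
\]
In that case $h^2|j|=h|\xi-\xi'|/|\kappa|\le1/2$. This is where $\kappa\neq0$ is used, to exclude the mode $-k$. It follows that $|j|\le|2j+h^2j^2|\le|\xi'|^2+1/2$, so $1\le|j|\le2|\xi'|^2$. Therefore
\[
|\xi-\xi'|\le2|\kappa|h|\xi'|^2\le|\xi'|/2 .
\]
Hence $|\xi|>1/4$ and $\eta(4\xi)=0$. Also $\big||\xi|^2+2j-\mu-p\big|\lesssim h|\xi'|^3\lesssim h|\xi'|\langle\xi\rangle^2$, which bounds the second symbol. \fin

\subsection{Proof of (6.3)}

Let $(hy,\zeta)\in\Sigma$. Put $t=2\Lambda\rho^2$ and $y^n=y+nte_1$ for $n=1,\dots,4$. The disc of center $y^n$ and radius $\rho^2$ lies in $S_\zeta=\{y_1>g_\zeta(y_2)\}$. For the powers of two $r\in(\rho,R]$, the number $y_2^n=y_2$ is not an $r$-tip of $g_\zeta$. Also $|\mu|\le R^{-9}$. So Lemma A applies to $w(\cdot,\zeta)$ with the origin moved to $y^n$.

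By (5.3), the points of $S_\zeta$ which do not correspond to points of $\cO$ are at distance $\gtrsim1/h$ from $y^n$. Moreover $R^{-8B}\lesssim h^2$. Thus Lemma A gives
\[
|w^\flat(y^n,\zeta)|^2\lesssim\int\langle y'-y^n\rangle^{-4}\Big(1_{\cO}|w|^2+|\langle D_y\rangle^{-2}(1-\cU)w|^2+h^4|w|^2\Big)(y',\zeta)\,dy' .
\]
Since $\rho$ does not depend on $y_1$, the map $(y,\zeta)\mapsto(y^n,\zeta)$ preserves the measure. Integrating over $\Sigma$ and using Lemma 6.1, we find
\[
\int_\Sigma|w^\flat(y^n,\zeta)|^2\lesssim N^2,\qquad\text{and then}\qquad\int_\Sigma|v^\flat(y^n)|^2\lesssim N^2 .
\]
The fourth difference of $v^\flat$ at $y$ with step $te_1$ is bounded by $Ct^4M(y)$, where $M$ is the Hardy-Littlewood maximal function of $\partial_{y_1}^4v^\flat$ in the variable $y_1$. By Lemma 6.1, $\|M\|\lesssim N$. On $\Sigma$ we therefore have
\[
|v(y)|\lesssim|(v-v^\flat)(y)|+\sum_{n=1}^4|v^\flat(y^n)|+\rho^8M(y).
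\]
Multiply by $|\psi|$ and integrate over $\Sigma$. The last term gives $\int M\tilde b|\psi|\lesssim N\|\tilde b\psi\|$. The others give at most $CN\|\psi\|_{L^2(\Sigma)}\le CN\|\sqrt b\,\psi\|$. This proves (6.3).

\subsection{Estimate for the contribution of the tips}

We return to the variable $x$. Let $\psi$ and $f$ be as in (5.1), and put
\[
\Phi=\|\sqrt b\,\psi\|+h^{3/2}\big(\|\psi\|_{H^1}+\|f\|\big).
\]
The equation gives $h^2\|\nabla^2\psi\|\lesssim\Phi$. Let $\Sigma_r$ be the set of $(x,\zeta)\in\Sigma$ such that $x_2/h$ is an $r$-tip of $g_\zeta$.

\begin{stat}{Lemma 6.2}
For $2\le r\le R$, we have $\int_{\Sigma_r}|\psi|^2\lesssim r^{-17}\Phi^2$.
\end{stat}

Summing over the powers of two, we deduce
\[
\|\tilde b\psi\|^2\le\int_\Sigma\rho^{16}|\psi|^2\le\Phi^2+\sum_rr^{16}\int_{\Sigma_r}|\psi|^2\lesssim\Phi^2 .
\]
Together with (6.3), this proves (5.1).

\medskip
\noindent Proof of Lemma 6.2 .- We may assume that $r$ is large. Put $s=r^{37}$ and $L=r^B$, so that
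\begin{equation}
L^{2\gamma_0-1}\ge s^{10},\qquad hL^4\le1 .\tag{6.4}
\end{equation}
The bound to be proved is $r^{20}s^{-1}\Phi^2$. Divide the plane into squares $q$ of side $hs$, and keep those which meet $\cB$. Let $\theta_q$ be the measure of the set of $\zeta\in J$ for which $q$ meets $\{x_1\ge g(x_2,\zeta)\}$. For each such $\zeta$, the square $q'=q+3\Lambda hse_1$ lies in $\{x_1>g(x_2,\zeta)\}$. In particular $b\ge\theta_q$ on $q'$.

\emph{Squares with $\theta_q\le s^{-4}$.} By (6.2), the part of $\Sigma_r$ above $q$ has measure $\lesssim\theta_qh^2sr^{20}$. Let $q^*$ be a square of side $Chs$ containing $q$ and $q'$. The $L^\infty$ form of (5.5) gives
\[
\int_{\Sigma_r\cap\{x\in q\}}|\psi|^2\lesssim\frac{r^{20}}s\Big(\int_{q'}b|\psi|^2+\theta_qs^4h^4\int_{q^*}|\nabla^2\psi|^2\Big).
\]
The sum over these squares is $\lesssim r^{20}s^{-1}\Phi^2$.

\emph{Squares with $\theta_q>s^{-4}$.} Let $K=K_{s^{-4}}$. Here $q'\subset K$, so $q$ is contained in $K'=K-3\Lambda hs^3e_1$. Take $\Psi$ and $f_1$ from (5.4) with $\delta_1=hs^2$. Then $h^3\|f_1\|^2\lesssim\Phi^2$. Divide the plane again, this time into squares $Q$ of side $hL$. By (B2) with $t=hL$, on every line parallel to $e_1$,
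\[
\int1_{Q\cap K'}\Psi^2\,dx_1\lesssim h\big(s^9L^{-2\gamma_0}+Le^{-s}\big)(hL)^{-2}\int_{3Q}\Psi^2+(hL)^3\int_{3Q}f_1^2 .
\]
By (6.2), the pairs $(x_2,\zeta)$ which occur in $\Sigma_r$ above $Q$ have measure $\lesssim hr^{20}$. If $Q$ meets $K'$, then $3Q\subset K-ChLe_1$. So (B1) gives $\sum_Q\int_{3Q}\Psi^2\lesssim(hL)^3\|f_1\|^2$, the sum being over these $Q$. Altogether,
\[
\int_{\Sigma_r\cap\{x\in K'\}}|\psi|^2\lesssim r^{20}\big(s^9L^{1-2\gamma_0}+L^2e^{-s}+hL^3\big)h^3\|f_1\|^2 .
\]
By (6.4), this is $\lesssim r^{20}s^{-1}\Phi^2$. \fin

\section*{Appendix A}

In this appendix we recover the low frequencies of a function which is almost invariant under $\cU=e^{i\pi(\mu-|D_y|^2)}$ from its values on a Lipschitz epigraph. Tips are defined by (6.1), and $\eta$ is as in Section 6.

\begin{stat}{Lemma A}
Let $G$ be $\Lambda$-Lipschitz with $G(0)\le0$, and let $S=\{y_1>G(y_2)\}$. Let $B\ge14$, let $R$ be a power of two, and let $|\mu|\le R^{-9}$. Assume that for each power of two $r\in[2,R]$, either $S$ contains the disc $\{|y|<r^2\}$, or $0$ is not an $r$-tip of $G$. Then all $w\in L^2(\R^2)$ satisfy $|\eta(4D_y)w(0)|\le C\cQ$, where
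\[
\cQ=\|\langle y\rangle^{-4}w\|_{L^2(S)}+\|\langle y\rangle^{-4}\langle D_y\rangle^{-2}(1-\cU)w\|+R^{-8B}\|\langle y\rangle^{-2}w\|
\]
and $C$ depends only on $\Lambda$, $B$ and $\eta$.
\end{stat}

\pf For an exponent $m\ge8B+3$ to be fixed at the end, put
\[
X=\sup_{j\in\mathbb N,\ y\in\R^2}(2^j+|y|)^{-m}\,|\eta(2^{-j}D_y)w(y)| .
\]
It is finite, because
\begin{equation}
|\eta(2^{-j}D_y)w(y)|\lesssim(2^j+|y|)^3\|\langle y\rangle^{-2}w\| .\tag{A1}
\end{equation}
Let $\phi=\sum_{j\ge0}\phi_j$ be a Littlewood-Paley decomposition of a Schwartz function, with $\widehat{\phi_j}$ supported in $|\xi|\le2^j$. Then $\langle w,\phi\rangle=\sum_j\langle\eta(2^{-j-1}D_y)w,\phi_j\rangle$. Hence there is a Schwartz seminorm $p_m$ such that
\begin{equation}
|\langle w,\phi\rangle|\le X\,p_m(\phi).\tag{A2}
\end{equation}
It therefore suffices to show that $X\lesssim\cQ$.

\medskip
\emph{Packets.} Let $r$ be a power of two with $32\le r\le R$. No constant below depends on $r$, $R$, $G$, $\mu$ or $w$. A \emph{packet} of center $y_0$ and width $W\ge1$ is a function $\phi$ whose spectrum (the support of $\widehat\phi$) lies in $|\xi|\le r$, and such that
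\[
\big|\partial_\xi^a\big(e^{iy_0\cdot\xi}\widehat\phi\big)\big|\le C_aW^{|a|}\quad\text{for every multi-index }a .
\]
All our packets satisfy $|y_0|+rW\lesssim r^B$. Integration by parts gives, for all $a$ and $N$,
\begin{equation}
|\partial^a\phi(y)|\le C_{a,N}\,r^{2+|a|}\big(1+|y-y_0|/W\big)^{-N}.\tag{A3}
\end{equation}
For $W'\ge W$, a partition of unity in $\xi$ splits $\phi$ into $O((rW')^2)$ packets of width $W'$ whose spectra have diameter at most $1/W'$.

We call $\phi$ \emph{controlled} if, for every $N$,
\[
|\langle w,\phi\rangle|\le C_{N,m}\big(r^{m_0}\cQ+r^{-N}X\big),
\]
with an exponent $m_0$ which depends only on $B$. It is essential that $m_0$ depends neither on $N$ nor on $m$. A sum of $O(r^{C})$ controlled functions, with $C$ depending only on $B$, is controlled. We have two rules.

\begin{description}
\item[(a)] A packet is controlled if $S$ contains the disc of center $y_0$ and radius $rW/(2\Lambda)$.
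\item[(b)] If $\phi$ is a packet, then $(1-\cU^{-1})\phi$ is controlled.
\end{description}

For (a), split $\phi$ by means of the cutoff $\eta(2\Lambda(y-y_0)/(rW))$. The inner part is supported in $S$, and by (A3) it contributes $O(r^{5B+2}\cQ)$. By (A3) again, every Schwartz seminorm of the outer part is $O(r^{-N})$ for all $N$, and (A2) applies. For (b), we write
\[
\langle w,(1-\cU^{-1})\phi\rangle=\big\langle\langle D_y\rangle^{-2}(1-\cU)w,(1-\Delta)\phi\big\rangle=O(r^{5B+4}\cQ).
\]

We claim that \emph{every packet of center $0$ and width $r$ is controlled}. If $S$ contains $\{|y|<r^2\}$, this is rule (a). Otherwise $0$ is not an $r$-tip, and we argue in three steps.

\medskip
\emph{Step 1: most lines through the origin enter $S$ deeply.} Choose $a_\pm\in[r^{14},r^B]$ for which (6.1) fails, and put $p=(G(a_+)-G(0))/a_+$. Then $|p|\le\Lambda$ and
\[
G(a_+)\le pa_+,\qquad G(-a_-)\le-pa_-+r^{-6}a_- .
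\]
Let $v$ be a unit vector with $v_1-pv_2\ge2r^{-6}$. We show that there is $d\in[r^{14},4\Lambda r^B]$ such that
\[
dv_1-G(dv_2)\ge dr^{-6}.
\]
If $|v_2|\le1/(4\Lambda)$, then $v_1\ge3/4$ and $d=r^{14}$ works. Otherwise take $d=a_\pm/|v_2|$, according to the sign of $v_2$. It follows that $S$ contains the disc of center $dv$ and radius $dr^{-6}/(2\Lambda)$.

Let $v^0=(p,1)/\sqrt{1+p^2}$ and $\mathcal Z=\{\pm\sqrt{2j}\,v^0;\ j=0,1,2,\dots\}$. In the disc $|\xi|\le2r$, distinct points of $\mathcal Z$ are at least $1/(2r)$ apart.

\medskip
\emph{Step 2: a packet of center $0$ and width $r^4$ is controlled if its spectrum is at distance at least $r^{-4}$ from $\mathcal Z$.} After splitting, we may consider a packet $\phi$ of width $r^7$ with spectrum in $|\xi-\xi_0|\le r^{-7}$, where $|\xi_0|\le r$ and $\dist(\xi_0,\mathcal Z)\ge r^{-4}$.

Suppose first that $\big||\xi_0|-\sqrt{2j}\big|\ge r^{-4}/2$ for all $j\ge0$. On the spectrum,
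\[
\big||\xi|^2-2j\big|\ge\big(|\xi|-\sqrt{2j}\big)^2\ge r^{-8}/16 .
\]
As $|\mu|\le r^{-9}$, the symbol of $1-\cU^{-1}$ has modulus $\gtrsim r^{-8}$ there. So $\phi=r^8(1-\cU^{-1})\phi'$ for a packet $\phi'$ of width $r^9$, and rule (b) applies.

Suppose now that $\big||\xi_0|-\sqrt{2j}\big|<r^{-4}/2$ for some $j$. Since $0\in\mathcal Z$, we have $j\ge1$ and $|\xi_0|\ge1$. The vector $v=\xi_0/|\xi_0|$ is at distance at least $r^{-5}/4$ from $\pm v^0$. Hence
\[
|v_1-pv_2|\ge|\det(v,v^0)|\ge r^{-5}/8\ge2r^{-6}.
\]
Change the sign of $v$ if necessary, take $d$ from Step 1, and put $W=dr^{-7}\ge r^7$. There is an integer $n$ with $|n|\le d$ and $|2\pi n\xi_0-dv|\le\pi r$. For $|n'|\le d$, the Fourier transform of $\cU^{n'}\phi$ is, up to a constant of modulus one,
\[
e^{-2\pi in'\xi_0\cdot\xi}\,e^{-i\pi n'|\xi-\xi_0|^2}\,\widehat\phi(\xi).
\]
Since $|n'|r^{-7}+|n'|^{1/2}\le2W$, the function $\cU^{n'}\phi$ is a packet of center $2\pi n'\xi_0$ and width $W$. In particular $\cU^n\phi$ is also a packet of center $dv$ and width $W$, and it is controlled by (a). The difference $\phi-\cU^n\phi$ is a sum of $|n|$ terms $\pm(1-\cU^{-1})\cU^{n'}\phi$, and it is controlled by (b).

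\medskip
\emph{Step 3: the frequencies close to $\mathcal Z$.} To prove the claim, we may split and consider a packet $\phi$ of center $0$ and width $r^2$ whose spectrum has diameter at most $r^{-2}$. At most one point $\xi^*\in\mathcal Z$ lies within $2r^{-4}$ of this spectrum. If there is none, Step 2 applies. Otherwise let $V$ be the Fourier multiplier with symbol $e^{-ir^3(\xi_1-\xi^*_1)}$. Up to a constant of modulus one, it is the translation by $r^3e_1$. For an integer $N'\ge1$, write
\[
\phi=(1-V)^{N'}\phi-\sum_{n=1}^{N'}\binom{N'}{n}(-V)^n\phi .
\]
Each $V^n\phi$ is a packet of center $nr^3e_1$ and width $r^2$, and it is controlled by (a). Split $(1-V)^{N'}\phi$ by means of the cutoff $\eta(r^4(\xi-\xi^*)/2)$. The outer part is controlled by Step 2. On the spectrum of the inner part, the symbol of $1-V$ is at most $2/r$ in modulus, and its derivatives of order $n\ge1$ are at most $r^{-1}r^{4n}$. So the inner part is $r^{-N'}$ times a packet of width $r^4$. By (A2) and (A3), it contributes $O(r^{C_m-N'}X)$, where $C_m$ depends only on $m$. Given $N$, we take $N'\ge N+C_m$. This choice affects the constants but not $m_0$. The claim is proved.

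\medskip
\emph{Conclusion.} Fix $m=\max(m_0,8B+3)$. For $2^j+|y|\le r$, the number $\eta(2^{-j}D_y)w(y)$ is the pairing of $w$ with a packet of center $0$ and width $r$. The claim with $N=1$ gives
\[
|\eta(2^{-j}D_y)w(y)|\le C_1\big(r^{m_0}\cQ+r^{-1}X\big).
\]
Fix a power of two $r_0\ge\max(32,2C_1)$. If $R<r_0$, then $X\lesssim\cQ$ by (A1). Let $R\ge r_0$. By (A1), the pairs $(j,y)$ with $2^j+|y|>R$ contribute $O(\cQ)$ to the supremum $X$. For the other pairs, we take for $r$ the smallest power of two which is at least $\max(r_0,2^j+|y|)$. We obtain $X\le C\cQ+X/2$, and the lemma follows. \fin

\section*{Appendix B}

This appendix gives two estimates for a potential barrier on a Lipschitz epigraph. The proof of the first one uses the translation method of Savar\'e \cite{Sa}.

\begin{stat}{Lemma B}
Let $K=\{x_1>G(x_2)\}$, where $G$ is $\Lambda$-Lipschitz and $\Lambda\ge1$. Let $\delta_1>0$ and $0\le f\in L^2(\R^2)$, and let $\Psi\in H^2(\R^2)$ solve $(-\Delta+1+\delta_1^{-2}1_K)\Psi=f$. Then
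\begin{equation}
\int_{K-te_1}\Psi^2\lesssim t^3\|f\|^2\qquad\text{for }\delta_1\le t\le1 .\tag{B1}
\end{equation}
Moreover, there is $\gamma_0\in(1/2,1)$ such that, for $s\ge1$, $t\ge60\Lambda s\delta_1$ and $x\in K-3\Lambda s\delta_1e_1$,
\begin{equation}
\Psi(x)\lesssim\Big(e^{-s/2}+\Big(\frac{s\delta_1}t\Big)^{\gamma_0}1_{\{x\notin K+2\Lambda s\delta_1e_1\}}\Big)\frac{\|\Psi\|_{L^2(B(x,t))}}t+t\|f\|_{L^2(B(x,t))}.\tag{B2}
\end{equation}
The exponent $\gamma_0$ and the constants depend only on $\Lambda$.
\end{stat}

\noindent\textbf{Proof of (B1).} We have $\Psi\ge0$ and $\|\nabla\Psi\|\le\|f\|$. Let $\mathfrak q$ be the quadratic form of the operator. Put $\Psi_t=\Psi(\cdot+te_1)$, $F=\Psi_t-\Psi$ and $\mathcal L=K\setminus(K+te_1)$. Translation gives
\[
\mathfrak q(\Psi_t)=\mathfrak q(\Psi)-\delta_1^{-2}\int_{\mathcal L}\Psi^2,
\]
while the equation gives $\mathfrak q(\Psi_t)=\mathfrak q(\Psi)+2\int fF+\mathfrak q(F)$. Since $\|F\|\le t\|\nabla\Psi\|$,
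\[
\|\nabla F\|^2+\delta_1^{-2}\int_KF^2+\delta_1^{-2}\int_{\mathcal L}\Psi^2\le2t\|f\|^2 .
\]
Hence $\int_{\mathcal L}\Psi^2\le2t\delta_1^2\|f\|^2$, and
\[
\int_{K-te_1}F^2\le2\int_KF^2+2t^2\|\nabla F\|^2\lesssim t^3\|f\|^2 .
\]
As $\Psi=\Psi_t-F$, we also get $\int_{\mathcal L-te_1}\Psi^2\lesssim t^3\|f\|^2$.

It remains to treat $K+te_1$. Multiply the equation by $\varpi^2\Psi$, where $\varpi=\min(1,(x_1-G(x_2))_+/t)$. This gives
\[
\delta_1^{-2}\|\varpi\Psi\|^2\lesssim t^{-2}\int_{\mathcal L}\Psi^2+\|f\|\|\varpi\Psi\| .
\]
So $\|\varpi\Psi\|^2\lesssim(\delta_1^4/t+\delta_1^4)\|f\|^2\lesssim t^3\|f\|^2$. \fin

\noindent\textbf{Proof of (B2).} In $B(x,t)$ write $\Psi=\Psi_0+\Psi_1$, where $\Psi_1$ solves the same equation with zero boundary values. Comparison with the Green function of the disc gives
\[
0\le\Psi_1\lesssim t\|f\|_{L^2(B(x,t))}.
\]
The other part satisfies $0\le\Psi_0\le\Psi$ and $\Delta\Psi_0\ge\delta_1^{-2}1_K\Psi_0$. It is subharmonic, so
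\[
M=\sup_{B(x,t/2)}\Psi_0\lesssim t^{-1}\|\Psi\|_{L^2(B(x,t))}.
\]

Put $K^+=K+2\Lambda s\delta_1e_1$. If $x'\in K^+$ and $|x'-x|\le t/3$, then $B(x',s\delta_1)\subset K\cap B(x,t/2)$. On this small disc we compare $\Psi_0(x'+y)$ with a multiple of $\cosh(y_1/\delta_1)+\cosh(y_2/\delta_1)$. We obtain $\Psi_0(x')\le4Me^{-s/2}$. This proves (B2) when $x\in K^+$.

In general, let $x^*=x+5\Lambda s\delta_1e_1$. The cone $x^*+\{y_1\ge\Lambda|y_2|\}$ lies in $K^+$. In polar coordinates $(\varrho,\theta)$ centered at $x^*$, with the angle measured from $-e_1$, its complement is $|\theta|<\theta_0$, where $\theta_0=\pi-\arctan(1/\Lambda)$. Choose $\gamma_0$ with $1/2<\gamma_0<\pi/(2\theta_0)$. The harmonic function $\varrho^{\gamma_0}\cos(\gamma_0\theta)$ is comparable to $\varrho^{\gamma_0}$ for $|\theta|\le\theta_0$. The sector $\{\varrho<t/4,\ |\theta|<\theta_0\}$ contains $x$ and lies in $B(x,t/3)$. The maximum principle in this sector gives
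\[
\Psi_0(x)\lesssim Me^{-s/2}+M(s\delta_1/t)^{\gamma_0},
\]
and (B2) follows. \fin

\end{document}
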